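\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\yh}{\hat{y}}
\newcommand{\zh}{\hat{z}}
\newcommand{\bL}{\beta^{\mathrm{L}}}
\newcommand{\bR}{\beta^{\mathrm{R}}}

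\begin{document}

\title{Reduction of cluster varieties and the splicing conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the splicing conjecture of Gorsky, Kim, Scroggin and Simental, and extend it from type $A$ to all simple algebraic groups.
That is, we show that the open subset of a braid variety on which one of the flags is opposite to a given coordinate flag is obtained by freezing variables in a single cluster, and that the resulting cluster structure is quasi-equivalent to that of a product of two braid varieties.
The proof uses a geometric reduction technique, which allows a freezing to be recognised from a single cluster torus.
As applications, we show that non-zero generalised Pl\"ucker coordinates on braid varieties are cluster monomials up to units, and that each element of a Bruhat interval cuts the cluster structure of the corresponding open Richardson variety in two.
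\end{abstract}

\maketitle

\section{Introduction}

Braid varieties parametrise chains of flags in which the relative positions of consecutive flags are prescribed by a word in the simple reflections.
Open Richardson varieties and open positroid varieties are special cases.
The coordinate ring of any braid variety is a cluster algebra, by work of Casals, Gorsky, Gorsky, Le, Shen and Simental \cite{CGGLSS} and, independently, of Galashin, Lam, Sherman-Bennett and Speyer \cite{GLSS,GLS}.

One way to simplify a cluster algebra is to freeze some of the variables in one of its clusters.
For triangulated categories this operation is modelled by Iyama--Yoshino reduction \cite{IY08}.
Faber, Marsh and Pressland \cite{FMP} give a version for stably $2$-Calabi--Yau Frobenius extriangulated categories, in which the frozen objects are retained: the objects having no extensions with a fixed rigid object $M$ form a category of the same kind, and its cluster-tilting objects are those containing $M$.
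They then identify certain reductions with independently defined categories by matching just one cluster-tilting object on each side, adapting an argument of Keller and Reiten \cite{KR08}.
For cluster type $A$, their reduction amounts to cutting a polygon along a diagonal.

Gorsky, Kim, Scroggin and Simental \cite{GKSS} have proposed a way of cutting an arbitrary braid variety.
Let $\beta=s_1\cdots s_r$ be a word whose Demazure product is the longest element $w_0$ of the Weyl group $W$, so that a point of the braid variety $X(\beta)$ is a chain of flags $(E_0,\dots,E_r)$ joining the standard flag to the antistandard one.
For $0\leq k\leq r$ and $u\in W$, let $U_{k,u}\subseteq X(\beta)$ be the locus on which $E_k$ is opposite to the coordinate flag indexed by $uw_0$.
For fixed $k$, these open sets cover $X(\beta)$.
It is shown in \cite{GKSS}, for flags in $\CC^n$, that each non-empty one admits a \emph{splicing isomorphism}
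\[
\Psi\colon U_{k,u}\longrightarrow X(\underline{w_0u^{-1}}\,s_1\cdots s_k)\times X(s_{k+1}\cdots s_r\,\underline{w_0uw_0}),
\]
where $\underline{w}$ denotes a reduced word for $w$.
The main conjecture of that paper asserts that $U_{k,u}$ is obtained by freezing, and that $\Psi$ respects cluster structures.
It is proved there in special cases, including for double Bott--Samelson varieties; see also \cite{GKSS2} for skew shaped positroid varieties.

In this paper we prove the conjecture in full, and for every simple algebraic group.

\begin{thm*}[Theorem~\ref{t:splicing}]
\label{t:intro-main}
If $U_{k,u}$ is non-empty, then it is the non-vanishing locus of some of the cluster variables in a single seed of $X(\beta)$.
Freezing these variables gives a cluster structure on $U_{k,u}$, which $\Psi$ identifies, up to quasi-equivalence, with the product cluster structure.
\end{thm*}

The difficulty is that the standard seeds of $X(\beta)$ are constructed by comparing the flags $E_j$ with $E_0$ or $E_r$, or with one another, and take no account of the other coordinate flags.
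We avoid computing the required mutation sequences by using two steps, reduction and recognition, which resemble those of \cite{FMP}.
Throughout, cluster structures are assumed to have really full rank (Definition~\ref{d:structure}).

\begin{thm*}[Propositions~\ref{p:reduction} and~\ref{p:recognition}]
Let $X$ be an affine variety with a cluster structure, and let $U\subseteq X$ be an affine open subset containing a cluster torus.
Then $U$ inherits a cluster structure by freezing, whose cluster tori are those of $X$ contained in $U$.
Any cluster structure on $U$ sharing one cluster torus with this one has the same cluster tori, and the same exchange ratios up to inversion.
\end{thm*}

To deduce Theorem~\ref{t:intro-main}, we move the cut along $\beta$ one letter at a time, in such a way that consecutive product structures share a torus.
At either end of $\beta$ the cut is trivial, and using both ends removes the ambiguity of inversion.

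The cluster structure itself is already read off from the boundary divisors of a torus in \cite{GLSS,GLS}, and the description of mutation in terms of these divisors goes back to Gross, Hacking and Keel \cite{GHK}.
The relation between freezing and localisation is due to Muller \cite{Muller}.
Other quasi-equivalence problems, concerning different cluster structures on a single open positroid variety, have been solved by categorical methods in \cite{Pressland,Wu} and by means of weaves in \cite{CLSW}.

In Section~\ref{s:applications} we give two applications, which in particular describe how the standard affine charts of the flag variety meet an open Richardson variety $R_{v,w}$.

\begin{thm*}[Corollaries~\ref{c:plucker} and~\ref{c:richardson}]
Every non-zero generalised Pl\"ucker coordinate of one of the flags $E_k$ is the product of a cluster monomial and a unit of $\CC[X(\beta)]$.
If $v\leq u\leq w$ in the Bruhat order, then the part of $R_{v,w}$ lying in the affine chart centred at $u$ is obtained by freezing, and is quasi-equivalent to $R_{v,u}\times R_{u,w}$.
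\end{thm*}

\section{Background and definitions}

We work over $\CC$, and write $[a]_+=\max(a,0)$.

\subsection{Cluster structures}
We use skew-symmetrisable seeds of geometric type, as in \cite{FZ07}.
Such a seed consists of mutable variables $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_m$, and an $m\times n$ exchange matrix $(b_{ij})$.
Its \emph{exchange ratios} are the Laurent monomials $\yh_j=\prod_{i}x_i^{b_{ij}}$, for $1\leq j\leq n$.
Mutation at $k$ replaces $x_k$ by
\begin{equation}
\label{eq:exchange}
x_k'=x_k^{-1}(1+\yh_k)\prod_i x_i^{[-b_{ik}]_+},
\end{equation}
and, by \cite[Prop.~3.9]{FZ07}, the new exchange ratios are
\begin{equation}
\label{eq:ymutation}
\yh_k'=\yh_k^{-1},\qquad \yh_j'=\yh_j\,\yh_k^{[b_{kj}]_+}(1+\yh_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}
A seed has \emph{really full rank} if the rows of its exchange matrix span $\ZZ^n$.
This property is preserved by mutation and by freezing.
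It implies that the exchange ratios are multiplicatively independent, and that each has a primitive exponent vector.
Frozen variables are always inverted.

\begin{definition}
\label{d:structure}
A \emph{cluster structure} on an irreducible affine variety $X$ is a mutation class of seeds of really full rank in $\CC(X)$, whose upper cluster algebra is $\CC[X]$.
The \emph{cluster torus} of a seed is the open subset $T\subseteq X$ on which none of its variables vanish, so that $\CC[T]=\CC[x_1^{\pm1},\dots,x_m^{\pm1}]$.
\end{definition}

A product of two varieties with cluster structures has a \emph{product cluster structure}, given by disjoint unions of seeds.
We will need the following general results.

\begin{theorem}
\label{t:general}
Fix a seed in a cluster structure on $X$.
\begin{enumerate}
\item\label{t:general-star} \cite[Cor.~1.9]{BFZ05} If $\LL$ is the Laurent polynomial ring of the seed and $\LL_k$ that of its mutation at $k$, then $\CC[X]=\LL\cap\LL_1\cap\dots\cap\LL_n$.
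\item\label{t:general-seed} \cite{GSV08} The seed is determined, up to relabelling, by its set of cluster variables.
\item\label{t:general-d} \cite{CL20} Every cluster variable outside the seed has non-negative denominator vector with respect to it. In particular, it is not a Laurent monomial in which some mutable variable has positive exponent.
\item\label{t:general-conn} \cite{CL20} Any other seed containing a given set of its variables is obtained from it by mutations which do not change these variables.
\end{enumerate}
\end{theorem}

\begin{definition}[cf.~\cite{Fraser}]
Two cluster structures on $X$ are \emph{quasi-equivalent} if they contain seeds with the same exchange ratios $\yh_1,\dots,\yh_n$, and whose corresponding mutable variables differ by units of $\CC[X]$.
\end{definition}

By Lemma~\ref{l:boundary} below, the units of $\CC[X]$ are the non-zero scalar multiples of Laurent monomials in the frozen variables, for either structure.
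Since the exchange ratios agree, the scalars relating the two seeds can be absorbed by rescaling the variables of one of them without changing its exchange ratios.
After doing so, one has a quasi-equivalence in the sense of \cite{Fraser}.

\subsection{Flags and braid varieties}
Let $G$ be a simply connected simple algebraic group, with opposite Borel subgroups $B_\pm$, unipotent radicals $N_\pm$, maximal torus $H=B_+\cap B_-$ and Weyl group $W$.
For $w\in W$, write $w^*=w_0ww_0$.
A \emph{flag} is a point of $G/B_+$, and the \emph{coordinate flags} are $F_w=wB_+$.
We write $\pos(gB_+,g'B_+)=w$ if $g^{-1}g'\in B_+wB_+$, and call two flags \emph{opposite} if their relative position is $w_0$.
For a simple reflection $s$, the \emph{$s$-line} through a flag $E$ is the projective line of flags $E'$ with $\pos(E,E')\in\{e,s\}$.

Let $\beta=s_1\cdots s_r$ be a word in the simple reflections.
Its \emph{Demazure product} is defined by $\delta(\varnothing)=e$ and $\delta(\beta s)=\max(\delta(\beta),\delta(\beta)s)$.
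A \emph{$\beta$-chain} is a sequence of flags $E=(E_0,\dots,E_r)$ with $\pos(E_{j-1},E_j)=s_j$ for all $j$, and it is \emph{spanning} if $E_0$ is opposite to $E_r$.
We use the following standard consequences of the Bruhat decomposition.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:reduced} If $\pos(E,F)=w$, then there is a unique $\underline{w}$-chain from $E$ to $F$.
\item\label{F:bound} Every $\beta$-chain satisfies $\pos(E_0,E_r)\leq\delta(\beta)$.
\item\label{F:line} As $E$ runs over an $s$-line, $\pos(F,E)$ takes exactly two values $a<as$. The value $a$ is taken at exactly one point, which we call the point \emph{nearest} to $F$.
\item\label{F:orbit} The unipotent radical of the stabiliser of $F$ acts transitively on the flags in any given position relative to $F$, and simply transitively on those opposite to $F$.
\end{enumerate}

\begin{definition}
If $\delta(\beta)=w_0$, the \emph{braid variety} $X(\beta)$ is the variety of $\beta$-chains from $F_e$ to $F_{w_0}$.
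Its \emph{Deodhar torus} $T(\beta)$ is the subset on which $\pos(E_0,E_j)=\delta(s_1\cdots s_j)$ for all $j$.
\end{definition}

Every spanning $\beta$-chain has a $G$-translate in $X(\beta)$, which is unique up to the action of $H$.
By \ref{F:reduced}, a braid move in $\beta$ induces an isomorphism of braid varieties.

Let $E=(E_0,\dots,E_r)$ be a spanning $s\gamma$-chain, and let $E_{r+1}$ be the unique flag on the $s^*$-line through $E_r$ which is not opposite to $E_0$.
Then $\pos(E_0,E_{r+1})=w_0s^*=sw_0$, so $E_1$ is opposite to $E_{r+1}$ by \ref{F:line}.
We call the spanning $\gamma s^*$-chain $(E_1,\dots,E_{r+1})$ the \emph{rotation} of $E$.

The next theorem contains everything that we need from the construction of cluster structures on braid varieties.

\begin{theorem}[{\cite{CGGLSS}}]
\label{t:input}
Let $\beta=s_1\cdots s_r$ be a word with $\delta(\beta)=w_0$.
\begin{enumerate}
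\item\label{t:input-exist} The variety $X(\beta)$ is smooth, affine and irreducible. It carries a cluster structure, compatible with braid moves, whose cluster algebra coincides with its upper cluster algebra.
\item\label{t:input-torus} The subset $T(\beta)$ is a cluster torus.
\item\label{t:input-delete} Let $s$ be a simple reflection, and let $d\colon T(\beta s)\to T(\beta)$ be the map which deletes the last flag and then translates by the element of $N_+$ taking $E_r$ to $F_{w_0}$. The pullback along $d$ of each exchange ratio of $T(\beta)$ is an exchange ratio of $T(\beta s)$.
\item\label{t:input-rotate} If $\beta=s\gamma$, then there is an isomorphism $X(s\gamma)\to X(\gamma s^*)$, taking each chain to a translate of its rotation, under which the two cluster structures are quasi-equivalent.
\end{enumerate}
\end{theorem}

Part \ref{t:input-exist} is \cite[Thm.~1.1]{CGGLSS}, with really full rank established in \cite[\S8]{CGGLSS}.
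Parts \ref{t:input-torus} and \ref{t:input-delete} describe the seed of the right inductive weave \cite[\S\S4--5]{CGGLSS}.
The weave for $\beta s$ is an extension of that for $\beta$, the old cluster variables are unchanged, and the Lusztig cycles of the old mutable variables do not reach the new part of the weave.
Part \ref{t:input-rotate} is in \cite[\S5.5]{CGGLSS}.
For the non-simply-laced types, see \cite[\S6]{CGGLSS}, and also \cite{GLS}.

\section{Reduction of cluster varieties}

Throughout this section, $X$ is an irreducible affine variety with a cluster structure.
We first describe a seed in terms of the boundary of its torus.

\begin{lemma}
\label{l:boundary}
Let $T$ be the torus of a seed $(x_1,\dots,x_m)$, and let $1\leq k\leq n$.
\begin{enumerate}
\item\label{l:boundary-div} The element $x_k$ is prime in $\CC[X]$. Writing $D_k$ for its vanishing locus, we have $\ord_{D_k}(x_i)=\delta_{ik}$, and $D_1,\dots,D_n$ are the irreducible components of $X\setminus T$.
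\item\label{l:boundary-ratio} Let $A_k\subseteq\CC[T]$ be the span of those units of $\CC[T]$ having order $0$ along $D_k$. Then the ideal of elements of $A_k$ vanishing on $D_k$ is generated by $1+\yh_k$.
\item\label{l:boundary-mut} The torus of the mutation at $k$ has coordinate ring $A_k[((1+\yh_k)/x_k)^{\pm1}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the notation of Theorem~\ref{t:general}\ref{t:general-star}.
Since $\yh_k$ is a Laurent monomial in the $x_i$ with $i\neq k$, with primitive exponent vector, $1+\yh_k$ is prime in $\LL_k$.
By \eqref{eq:exchange}, it is associate to $x_k$ in this ring.
Moreover, $x_k$ is a unit in $\LL$, and in $\LL_j$ for $j\neq k$.
Hence
\[
\CC[X]\cap(1+\yh_k)\LL_k=x_k\CC[X],
\]
and so $x_k$ is prime.
Since $\LL_k$ is a localisation of $\CC[X]$, the local ring of $X$ along $D_k$ is the localisation of $\LL_k$ at $(1+\yh_k)$.
This proves \ref{l:boundary-div}.
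It follows that $A_k=\CC[x_i^{\pm1}:i\neq k]$, and hence $\LL_k=A_k[(x_k')^{\pm1}]$, giving \ref{l:boundary-ratio} and \ref{l:boundary-mut}.
\end{proof}

\begin{lemma}
\label{l:determined}
If a mutable cluster variable $x$ does not vanish anywhere on a cluster torus $T$, then it belongs to the seed of $T$.
In particular, a seed is determined by its torus, up to relabelling.
\end{lemma}
\begin{proof}
The function $x$ is a unit on $T$, hence a scalar multiple of a Laurent monomial in the seed.
As it is regular on $X$ and not a unit, some mutable variable has positive exponent, by Lemma~\ref{l:boundary}\ref{l:boundary-div}.
Now apply parts \ref{t:general-d} and \ref{t:general-seed} of Theorem~\ref{t:general}.
\end{proof}

We may therefore speak of the exchange ratios of a cluster torus, as we did in Theorem~\ref{t:input}.
The following is the counterpart of the reduction theorem of \cite{FMP}.

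\begin{proposition}
\label{p:reduction}
Let $U\subseteq X$ be an affine open subset containing the torus $T$ of a seed $(x_1,\dots,x_m)$.
Then there is a set $M$ of mutable indices such that
\[
U=\{p\in X:\text{$x_k(p)\neq0$ for all $k\in M$}\}.
\]
Freezing the variables indexed by $M$ gives a cluster structure on $U$, whose cluster tori are those cluster tori of $X$ contained in $U$.
The exchange ratios of such a torus in $U$ are among its exchange ratios in $X$.
\end{proposition}
\begin{proof}
The complement of a non-empty affine open subset of an irreducible variety has pure codimension one.
Since $X\setminus U\subseteq X\setminus T$, it is therefore the union of the $D_k$ for $k$ in some set $M$.
Write $x_M=\prod_{k\in M}x_k$, so that $\CC[U]=\CC[X][x_M^{-1}]$.
Localisation commutes with the finite intersection in Theorem~\ref{t:general}\ref{t:general-star}.
It does not change $\LL$, nor $\LL_j$ for $j\notin M$, whereas $\LL_k[x_M^{-1}]\supseteq\LL$ for $k\in M$.
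Thus
\[
\CC[U]=\LL\cap\bigcap_{j\notin M}\LL_j,
\]
which is the upper cluster algebra of the frozen seed, again by \cite[Cor.~1.9]{BFZ05}.

The seeds of this structure are those obtained by mutating outside $M$.
Their tori are cluster tori of $X$ contained in $U$, and their exchange ratios are the $\yh_j$ with $j\notin M$.
Conversely, the seed of any cluster torus of $X$ contained in $U$ includes $x_k$ for all $k\in M$, by Lemma~\ref{l:determined}.
It is thus obtained by mutating outside $M$, by Theorem~\ref{t:general}\ref{t:general-conn}.
\end{proof}

\begin{definition}
In the situation of Proposition~\ref{p:reduction}, we call $U$, with this cluster structure, a \emph{reduction} of $X$.
\end{definition}

Next we show that one torus is enough to recognise a cluster structure, up to orientation.

\begin{proposition}
\label{p:recognition}
Suppose that two cluster structures on $X$ contain seeds $(x_i)$ and $(z_i)$ with the same torus.
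Label these seeds so that $x_k$ and $z_k$ have the same vanishing locus for $1\leq k\leq n$, and denote their exchange ratios by $\yh_k$ and $\zh_k$.
Then there are signs $\varepsilon_1,\dots,\varepsilon_n$ such that, after applying any one sequence of mutations to both seeds, the two tori coincide, each $z_k/x_k$ is a unit of $\CC[X]$, and $\zh_k=\yh_k^{\,\varepsilon_k}$.

In particular, the two structures have the same cluster tori, and they are quasi-equivalent if all of the signs are positive.
\end{proposition}
\begin{proof}
The required labelling exists by Lemma~\ref{l:boundary}\ref{l:boundary-div}, which also shows that $x_k$ and $z_k$ generate the same ideal of $\CC[X]$.
The ring $A_k$ depends only on $T$ and $D_k$, so by Lemma~\ref{l:boundary}\ref{l:boundary-ratio} we have $1+\zh_k=a(1+\yh_k)$ for a unit $a$ of $A_k$.
Each of $a$, $\yh_k$ and $\zh_k$ is a scalar multiple of a Laurent monomial, and the last two are not constant.
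Comparing terms, either $a=1$ and $\zh_k=\yh_k$, or $a=\zh_k=\yh_k^{-1}$.
This defines $\varepsilon_k$.

It remains to check that a single mutation, say at $k$, preserves the whole situation.
The two new tori coincide by Lemma~\ref{l:boundary}\ref{l:boundary-mut}.
The variables indexed by $j\neq k$ are unchanged, so $x_k'$ and $z_k'$ must both define the remaining boundary component.
The sign at $k$ is unchanged, since both exchange ratios are inverted.

Now let $j\neq k$, and write $(c_{ij})$ for the exchange matrix of $(z_i)$.
Since $b_{kj}=\ord_{D_k}(\yh_j)$, we have $c_{kj}=\varepsilon_jb_{kj}$, and similarly $c_{jk}=\varepsilon_kb_{jk}$.
If $b_{kj}=0$, then neither $\yh_j$ nor $\zh_j$ changes.
Otherwise $b_{kj}b_{jk}<0$ and $c_{kj}c_{jk}<0$, so that $\varepsilon_j=\varepsilon_k$.
If this common sign is positive, then $\zh_j'=\yh_j'$ by \eqref{eq:ymutation}.
If it is negative then, writing $b=b_{kj}$, we find that
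\[
\zh_j'=\yh_j^{-1}\yh_k^{-[-b]_+}(1+\yh_k^{-1})^{b}=\yh_j^{-1}\yh_k^{-[b]_+}(1+\yh_k)^{b}=(\yh_j')^{-1}.\qedhere
\]
\end{proof}

\section{Splicing maps}

We begin by putting Theorem~\ref{t:input} into a form which does not depend on a choice of coordinates.

\begin{lemma}
\label{l:invariant}
All cluster tori and all exchange ratios of $X(\beta)$ are $H$-invariant.
\end{lemma}
\begin{proof}
The torus $T(\beta)$ is $H$-invariant by definition.
Let $T$ be any invariant cluster torus.
Since $H$ is connected, it preserves each component $D_k$ of the boundary of $T$, and rescales each unit of $\CC[T]$.
It therefore preserves $A_k$ and the ideal generated by $1+\yh_k$, by Lemma~\ref{l:boundary}\ref{l:boundary-ratio}, and so fixes $\yh_k$.
By Lemma~\ref{l:boundary}\ref{l:boundary-mut}, the tori adjacent to $T$ are invariant, and the result follows by induction.
\end{proof}

Thus it makes sense to say that a spanning $\beta$-chain \emph{lies in} a cluster torus of $X(\beta)$, and to evaluate the exchange ratios of this torus on it: we do so using any of its translates in $X(\beta)$.
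By Theorem~\ref{t:input}\ref{t:input-rotate} and Proposition~\ref{p:recognition}, rotation induces a bijection between the cluster tori of $X(s\gamma)$ and those of $X(\gamma s^*)$, which preserves exchange ratios.

\begin{lemma}
\label{l:deletion}
Assume that $\delta(\beta)=w_0$, and let $s$ be a simple reflection.
Let $T^+(\beta)\subseteq X(\beta s)$ be the set of chains which become spanning, and lie in $T(\beta)$, after deleting the last flag.
Define ${}^+T(\beta)\subseteq X(s\beta)$ in the same way, by deleting the first flag.
Then both sets are cluster tori.
In each case, every exchange ratio of $T(\beta)$, evaluated on the shortened chain, is an exchange ratio of the larger torus.
\end{lemma}
\begin{proof}
We have $T^+(\beta)=T(\beta s)$, so the first case is Theorem~\ref{t:input}\ref{t:input-torus} and \ref{t:input-delete}.
Deleting the first flag of a spanning $s\beta$-chain has the same effect as rotating it and then deleting the last flag.
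Thus ${}^+T(\beta)$ corresponds to $T(\beta s^*)$ under rotation, and the second case follows from the first.
\end{proof}

For the rest of the paper, we fix $\beta=s_1\cdots s_r$ with $\delta(\beta)=w_0$.
For $u\in W$ we write $C_u=F_{uw_0}$, so that $\pos(C_u,F_e)=w_0u^{-1}$ and $\pos(F_{w_0},C_u)=u^*$.
For $0\leq k\leq r$, set
\begin{gather*}
U_{k,u}=\{E\in X(\beta):\text{$E_k$ is opposite to $C_u$}\},\\
\bL_{k,u}=\underline{w_0u^{-1}}\,s_1\cdots s_k,\qquad \bR_{k,u}=s_{k+1}\cdots s_r\,\underline{u^*}.
\end{gather*}
The choices of reduced words are immaterial, by Theorem~\ref{t:input}\ref{t:input-exist}.
The index called $w$ in \cite{GKSS} is our $u^*$.
Using \ref{F:reduced} to fill in the coordinate flags, each $E\in U_{k,u}$ determines two spanning chains
\[
L_{k,u}(E)=(C_u,\dots,E_0,E_1,\dots,E_k),\qquad R_{k,u}(E)=(E_k,\dots,E_r,\dots,C_u),
\]
of types $\bL_{k,u}$ and $\bR_{k,u}$ respectively.

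\begin{definition}
The pair $(k,u)$ is \emph{admissible} if $\delta(\bL_{k,u})=\delta(\bR_{k,u})=w_0$.
In this case, a \emph{splicing map} is an isomorphism
\[
\Psi\colon U_{k,u}\to X(\bL_{k,u})\times X(\bR_{k,u})
\]
such that, for every $E$, the two components of $\Psi(E)$ are $G$-translates of $L_{k,u}(E)$ and $R_{k,u}(E)$.
\end{definition}

In type $A$, the following proposition is due to \cite{GKSS}, and the isomorphisms constructed there are splicing maps in this sense.
The argument for general $G$ rests on the factorisation of a big cell used by Kazhdan and Lusztig \cite{KL79}.

\begin{proposition}
\label{p:iso}
The set $U_{k,u}$ is non-empty if and only if $(k,u)$ is admissible, and in this case a splicing map exists.
In particular, $U_{k,u}$ is affine.
\end{proposition}
\begin{proof}
If $U_{k,u}$ is non-empty, then $(k,u)$ is admissible by \ref{F:bound}.
Assume conversely that $(k,u)$ is admissible.
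Let $Y^{\mathrm L}$ be the variety of $\bL_{k,u}$-chains from $C_u$ to $F_u$, and $Y^{\mathrm R}$ that of $\bR_{k,u}$-chains from $F_u$ to $C_u$.
Translation by fixed elements of $G$ identifies these with the non-empty varieties $X(\bL_{k,u})$ and $X(\bR_{k,u})$.

Let $N=uN_-u^{-1}$ be the unipotent radical of the stabiliser of $C_u$.
For $E\in U_{k,u}$ there is a unique $g\in N$ with $gE_k=F_u$, by \ref{F:orbit}, and we define
\[
\Psi(E)=(gL_{k,u}(E),\,gR_{k,u}(E))\in Y^{\mathrm L}\times Y^{\mathrm R}.
\]

The stabilisers of $F_e$ and $F_{w_0}$ in $N$ are $N'=N\cap N_+$ and $N''=N\cap N_-$.
Each root of $N$ is either positive or negative, so multiplication $N'\times N''\to N$ is an isomorphism of varieties.
Hence $N$ acts simply transitively on $NF_e\times NF_{w_0}$.
Now take a point of $Y^{\mathrm L}\times Y^{\mathrm R}$.
Let $P$ be the flag of the first chain at the end of the subword $\underline{w_0u^{-1}}$, and $P'$ that of the second chain at the start of $\underline{u^*}$.
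By \ref{F:orbit} we have $(P,P')\in NF_e\times NF_{w_0}$, so there is a unique $g\in N$, depending regularly on the point, with $(P,P')=(gF_e,gF_{w_0})$.
Joining the part of the first chain from $P$ to $F_u$ to the part of the second from $F_u$ to $P'$, and translating by $g^{-1}$, produces a point of $U_{k,u}$.
By \ref{F:reduced}, this construction is inverse to $\Psi$.
\end{proof}

Pulling back the product cluster structure along a splicing map gives a cluster structure on $U_{k,u}$.
Its cluster tori are the sets
\[
T_1*T_2=\{E\in U_{k,u}:\text{$L_{k,u}(E)$ lies in $T_1$ and $R_{k,u}(E)$ lies in $T_2$}\},
\]
for cluster tori $T_1\subseteq X(\bL_{k,u})$ and $T_2\subseteq X(\bR_{k,u})$, and we call these the \emph{product tori} of $(k,u)$.
The exchange ratios of $T_1*T_2$ are those of $T_1$ evaluated on $L_{k,u}(E)$, which we call its \emph{left ratios}, together with those of $T_2$ evaluated on $R_{k,u}(E)$, which we call its \emph{right ratios}.
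By Lemma~\ref{l:invariant}, none of these depends on the choice of splicing map.

\section{Compatibility with cluster structures}

In this section we prove the splicing conjecture.
We first show that any admissible pair can be moved to either end of $\beta$, by steps of the following two kinds.

\begin{definition}
Let $(k,u)$ and $(k+1,u')$ be admissible, and write $s=s_{k+1}$.
We say that $(k,u)\to(k+1,u')$ is
\begin{enumerate}
\item a \emph{slide} if $u'=u$, and
\item a \emph{turn} if $u'=us>u$, the sets $U_{k,u}$ and $U_{k+1,u'}$ are equal, and for every $E$ in this set the chains $L_{k+1,u'}(E)$ and $R_{k+1,u'}(E)$ are translates of the rotations of $L_{k,u}(E)$ and $R_{k,u}(E)$.
\end{enumerate}
A \emph{step} is a slide or a turn.
\end{definition}

To make sense of the second part, observe that if $u'=us>u$ then we may take $\underline{w_0u^{-1}}=s^*\,\underline{w_0(u')^{-1}}$ and $\underline{(u')^*}=\underline{u^*}\,s^*$.
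There are then words $\alpha$ and $\gamma$ such that
\begin{equation}
\label{eq:words}
\bL_{k,u}=s^*\alpha,\quad \bL_{k+1,u'}=\alpha s,\qquad \bR_{k,u}=s\gamma,\quad \bR_{k+1,u'}=\gamma s^*.
\end{equation}
Moreover, $C_u$ and $C_{u'}$ are distinct flags on the same $s^*$-line.
With our choice of words, they are the first two flags of $L_{k,u}(E)$ and the last two flags of $R_{k+1,u'}(E)$.

\begin{lemma}
\label{l:unipotent}
Let $t$ be a simple reflection, and let $E=(E_0,\dots,E_l)$ be a $\gamma$-chain with $\pos(E_0,E_l)=\delta(\gamma)=w_0t$.
If $\pos(E_l,C)=\pos(E_l,C')=t$, then $(E,C)$ and $(E,C')$ are spanning $\gamma t$-chains, and each is a translate of the other.
\end{lemma}
\begin{proof}
The flag $E_l$ is the point of its $t$-line nearest to $E_0$, so $C$ and $C'$ are opposite to $E_0$ by \ref{F:line}.
By \ref{F:orbit}, there is a unipotent element $g$ fixing $E_0$ and taking $C$ to $C'$.
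It preserves the $t$-line through $C$ and $C'$, and hence fixes $E_l$.
It suffices to show that $g$ acts trivially on the variety $Y$ of $\gamma$-chains from $E_0$ to $E_l$.

By \ref{F:bound} and \ref{F:line}, the penultimate flag of any $\gamma t$-chain from $E_0$ to $C$ is $E_l$.
Appending $C$ thus identifies $Y$ with a translate of $X(\gamma t)$.
Since the Deodhar torus is dense, we need only show that $g$ fixes each chain $(P_0,\dots,P_l)\in Y$ for which $\pos(P_0,P_j)=\delta_j$ for all $j$, where $\delta_j$ is the Demazure product of the first $j$ letters of $\gamma$.

We argue by descending induction on $j$, and assume that $g$ fixes $P_j$.
Then $g$ preserves the line through $P_{j-1}$ and $P_j$, and fixes its point $Z$ nearest to $P_0$.
If $\delta_{j-1}<\delta_j$, then $P_{j-1}=Z$.
If $\delta_{j-1}=\delta_j$, then $P_j\neq Z$ by \ref{F:line}, so $g$ acts on this line by a unipotent transformation with two fixed points, which is the identity.
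In either case, $g$ fixes $P_{j-1}$.
\end{proof}

\begin{proposition}
\label{p:path}
Every admissible pair lies on a sequence of steps from $(0,e)$ to $(r,w_0)$.
\end{proposition}
\begin{proof}
The only admissible pairs with $k=0$ or $k=r$ are $(0,e)$ and $(r,w_0)$.
It is therefore enough to show that an admissible pair $(k,u)$ is the source of a step if $k<r$, and the target of a step if $k>0$.

Assume that $k<r$, and write $s=s_{k+1}$ and $\gamma=\bR_{k+1,u}$, so that $\bR_{k,u}=s\gamma$.
If $\delta(\gamma)=w_0$, then $(k+1,u)$ is admissible and we have a slide.
Otherwise, $\delta(\gamma)=sw_0=w_0s^*$.
In this case no reduced word for $u^*$ ends in $s^*$, since this would imply that $\delta(\gamma)s^*<\delta(\gamma)$.
Hence $u':=us>u$, and we claim that $(k,u)\to(k+1,u')$ is a turn.

Let $E\in X(\beta)$.
By \ref{F: bound}, the flag $E_{k+1}$ is not opposite to $C_u$.
Applying \ref{F:line} to the $s$-line through $E_k$ and $E_{k+1}$, we see that $E_k$ is opposite to $C_u$ if and only if $\pos(E_{k+1},C_u)=sw_0$.
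Applying it to the $s^*$-line through $C_u$ and $C_{u'}$, we see that $E_{k+1}$ is opposite to $C_{u'}$ if and only if $\pos(E_{k+1},C_u)=w_0s^*$.
These conditions are the same, so $U_{k,u}=U_{k+1,u'}$.
In particular, $(k+1,u')$ is admissible by Proposition~\ref{p:iso}.

Now let $E\in U_{k,u}$, and recall \eqref{eq:words}.
The rotation of $L_{k,u}(E)$ is obtained by deleting $C_u$, and appending the flag on the $s$-line through $E_k$ which is not opposite to $C_u$.
This flag is $E_{k+1}$, so the rotation is equal to $L_{k+1,u'}(E)$.
The rotation of $R_{k,u}(E)$ and the chain $R_{k+1,u'}(E)$ are both obtained by appending one flag to the $\gamma$-chain $(E_{k+1},\dots,C_u)$, whose ends are in position $\delta(\gamma)=w_0s^*$.
They are thus translates of each other by Lemma~\ref{l:unipotent}, and the claim follows.

The second statement follows by symmetry.
Reversing chains and translating by a representative of $w_0$ identifies $X(s_1\cdots s_r)$ with $X(s_r\cdots s_1)$.
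This identification takes $U_{k,u}$ to $U_{r-k,w_0u}$, and interchanges the left and right chains, up to reversal and translation.
Moreover, if one chain is the rotation of another, then the same is true of their reversals in the opposite order.
Hence a step for the reversed word gives a step for $\beta$, in the opposite direction.
\end{proof}

\begin{proposition}
\label{p:step}
Let $(k,u)\to(k+1,u')$ be a step.
Then there is a subset $T\subseteq X(\beta)$ which is a product torus of both pairs, and for which
\begin{enumerate}
\item\label{p:step-left} every left ratio of $T$ for $(k,u)$ is a left ratio of $T$ for $(k+1,u')$, and
\item\label{p:step-right} every right ratio of $T$ for $(k+1,u')$ is a right ratio of $T$ for $(k,u)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a turn, the two pairs have the same product tori, with the same left and right ratios, since rotation preserves cluster tori and exchange ratios.

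For a slide, write $\alpha=\bL_{k,u}$, $\gamma=\bR_{k+1,u}$ and $s=s_{k+1}$.
Then $\bL_{k+1,u}=\alpha s$ and $\bR_{k,u}=s\gamma$, and we have $\delta(\alpha)=\delta(\gamma)=w_0$.
Let $T$ be the set of $E\in U_{k,u}\cap U_{k+1,u}$ such that $L_{k,u}(E)$ lies in $T(\alpha)$ and $R_{k+1,u}(E)$ lies in $T(\gamma)$.
In the notation of Lemma~\ref{l:deletion}, this set is the product torus $T(\alpha)*{}^+T(\gamma)$ of $(k,u)$, and it is also the product torus $T^+(\alpha)*T(\gamma)$ of $(k+1,u)$.
Statements \ref{p:step-left} and \ref{p:step-right} are then the two cases of that lemma.
\end{proof}

We are now ready to prove the main result.

\begin{theorem}
\label{t:splicing}
Assume that $U_{k,u}$ is non-empty, and let $\Psi$ be any splicing map.
\begin{enumerate}
\item\label{t:splicing-a} There is a seed of $X(\beta)$, and a set $M$ of its mutable variables, such that $U_{k,u}$ is the locus on which no element of $M$ vanishes.
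\item\label{t:splicing-b} The ring $\CC[U_{k,u}]$ is both the cluster algebra and the upper cluster algebra of the seed obtained by freezing $M$.
\item\label{t:splicing-c} Under $\Psi$, this cluster structure is quasi-equivalent to the product cluster structure on $X(\bL_{k,u})\times X(\bR_{k,u})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call an admissible pair \emph{good} if at least one of its product tori is a cluster torus of $X(\beta)$.
If $(k,u)$ is good then, being affine, $U_{k,u}$ is a reduction of $X(\beta)$ by Proposition~\ref{p:reduction}.
By Proposition~\ref{p:recognition}, this reduction has the same cluster tori as the product structure.
In particular, \emph{every} product torus of a good pair is a cluster torus of $X(\beta)$.

For the pair $(0,e)$, we have $U_{0,e}=X(\beta)$, the variety $X(\bL_{0,e})$ is a point, and $R_{0,e}(E)=E$.
The product structure is thus the given structure on $X(\beta)$, and all of its exchange ratios are right ratios.
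In particular, $(0,e)$ is good.
By Proposition~\ref{p:step} and the previous paragraph, the target of a step is good if its source is good.
Hence all admissible pairs are good, by Proposition~\ref{p:path}.
This proves \ref{t:splicing-a}, and the statement about the upper cluster algebra in \ref{t:splicing-b}.

Proposition~\ref{p:recognition} now provides, for each admissible pair, a sign for each mutable index of the product structure, comparing it with the reduction.
We call the pair \emph{right positive} if the signs of the indices coming from $X(\bR_{k,u})$ are all positive, and define \emph{left positive} analogously.
The exchange ratios of a cluster torus of $X(\beta)$ are multiplicatively independent, so none of them is the inverse of another, or of itself.
Since the signs do not change under mutation, the following are therefore equivalent.
\begin{enumerate}[label=(\roman*)]
\item The pair is right positive.
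\item For some product torus $T$, every right ratio of $T$ is an exchange ratio of $T$ in $X(\beta)$.
\item The same is true for every product torus $T$.
\end{enumerate}
The analogous equivalences hold on the left.

We have seen that $(0,e)$ is right positive.
By Proposition~\ref{p:step}\ref{p:step-right}, right positivity passes from the source of a step to its target.
Dually, $(r,w_0)$ is left positive, because $U_{r,w_0}=X(\beta)$ and $L_{r,w_0}(E)=E$, and by Proposition~\ref{p:step}\ref{p:step-left}, left positivity passes from the target of a step to its source.
By Proposition~\ref{p:path}, every admissible pair thus has both properties.
So all of the signs are positive, which proves \ref{t:splicing-c}.

Finally, by Theorem~\ref{t:input}\ref{t:input-exist}, the ring $\CC[U_{k,u}]$ is generated by its units together with the mutable cluster variables of the product structure.
By Proposition~\ref{p:recognition}, each of these variables is a unit multiple of a cluster variable of the reduction.
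Since the units are scalar multiples of Laurent monomials in the frozen variables of the reduction, this completes the proof of \ref{t:splicing-b}.
\end{proof}

\begin{remark}
Combining Theorem~\ref{t:splicing} with Proposition~\ref{p:reduction}, we see that $(T_1,T_2)\mapsto T_1*T_2$ is a bijection from pairs of seeds of the two factors to those seeds of $X(\beta)$ containing $M$.
The set $M$ is independent of the seed, since its elements define the irreducible components of $X(\beta)\setminus U_{k,u}$.
Writing $f(\beta)$ for the number of frozen variables of $X(\beta)$, we have
\[
|M|=f(\bL_{k,u})+f(\bR_{k,u})-f(\beta).
\]
\end{remark}

\section{Examples}

\begin{example}
Let $G=\SL_2$ and $\beta=s^r$.
A point of $X(\beta)$ is a labelling of the vertices of an $(r+1)$-gon by points $E_0,\dots,E_r$ of $\PP^1$, with $E_0$ and $E_r$ fixed, in which adjacent labels are distinct.
The mutable cluster variables correspond to the diagonals, and vanish when the labels at their ends coincide.
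Since $C_e=E_r$, for $1\leq k\leq r-2$ the set $U_{k,e}$ is obtained by freezing the diagonal from $k$ to $r$, and it is spliced from $X(s^{k+1})$ and $X(s^{r-k})$.
Taking $r=5$ and $k=2$, we cut a hexagon into two quadrilaterals, as in the reduction of friezes in \cite[\S8]{FMP}.

In this example the only coordinate flags are $E_0$ and $E_r$.
The new phenomenon in higher rank is that $C_u$ need not be one of the flags $E_j$.
\end{example}

\begin{example}
Let $G=\SL_3$, with simple reflections $s$ and $t$, let $\beta=sts\,sts$ and take $k=3$.
A point of $X(\beta)$ is determined by the flag $E_3$, which is opposite to both $F_e$ and $F_{w_0}$.
Writing
\[
E_3=\begin{pmatrix}1&0&0\\x&1&0\\z&y&1\end{pmatrix}B_+,
\]
the frozen variables are $z$ and $xy-z$, and the mutable variables are $x$ and $y$, up to units.
If $s$ is the transposition $(1\,2)$, then $U_{3,s}$ is the cluster torus $\{x\neq0\}$.
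The two factors are $X(st\,sts)$ and $X(sts\,t)$, which are tori of dimensions $2$ and $1$.
Thus $f(\bL_{3,s})+f(\bR_{3,s})-f(\beta)=1$, in agreement with the fact that $M=\{x\}$.
\end{example}

\section{Pl\"ucker coordinates and Richardson varieties}
\label{s:applications}

The usual coordinates on a braid variety \cite[\S3]{CGGLSS} provide morphisms $g_k\colon X(\beta)\to G$ such that $E_k=g_k(E)B_+$.
Let $\omega$ be a fundamental weight, let $v_\omega$ be a highest weight vector in the corresponding representation, and let $\lambda\in W\omega$.
The \emph{generalised Pl\"ucker coordinate} $p_{k,\lambda}\in\CC[X(\beta)]$ is the coefficient in $g_k(E)v_\omega$ of a fixed vector of weight $\lambda$.
A different choice of $g_k$ multiplies it by a unit.
The flags opposite to $C_u$ form the standard affine chart $O_u=uN_-B_+/B_+$, so $U_{k,u}$ is the locus on which $p_{k,u\omega}\neq0$ for all fundamental weights $\omega$.

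\begin{corollary}
\label{c:plucker}
Every non-zero generalised Pl\"ucker coordinate $p_{k,\lambda}$ is the product of a cluster monomial and a unit of $\CC[X(\beta)]$.
If $(k,u)$ is admissible, then the functions $p_{k,u\omega}$ have this form with respect to a single cluster.
\end{corollary}
\begin{proof}
If $(k,u)$ is admissible, then $p_{k,u\omega}$ is a unit on $U_{k,u}$.
By Theorem~\ref{t:splicing}, it is thus the product of a unit of $\CC[X(\beta)]$ and a Laurent monomial in $M$.
The exponents of this monomial are non-negative by Lemma~\ref{l:boundary}\ref{l:boundary-div}, since $p_{k,u\omega}$ is regular on $X(\beta)$.
This proves the second statement.

For the first, write $\lambda=u_0\omega$, and choose $E$ with $p_{k,\lambda}(E)\neq0$.
Let $P\supseteq B_+$ be the stabiliser of $\CC v_\omega$.
Then the image of $E_k$ in $G/P$ lies in the open set $u_0N_-P/P$, whose preimage in $G/B_+$ is the union of the charts $O_u$ with $u\omega=\lambda$.
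Hence $E\in U_{k,u}$ for some such $u$, and the second statement applies.
\end{proof}

For $v\leq w$, the \emph{open Richardson variety} is
\[
R_{v,w}=(B_+wB_+\cap B_-vB_+)/B_+.
\]
By \ref{F:reduced}, the map $E\mapsto E_{\ell(w)}$ identifies $X(\underline{w}\,\underline{v^{-1}w_0})$ with $R_{v,w}$, and we give the latter the resulting cluster structure.
It is classical that $R_{v,w}\cap O_u\cong R_{v,u}\times R_{u,w}$ as varieties, by the factorisation from \cite{KL79}.
The question of compatibility with cluster structures is one of the motivations for \cite{GKSS}.

\begin{corollary}
\label{c:richardson}
If $v\leq u\leq w$, then $R_{v,w}\cap O_u$ is a reduction of $R_{v,w}$, and there is an isomorphism
\[
R_{v,w}\cap O_u\longrightarrow R_{v,u}\times R_{u,w}
\]
under which its cluster structure is quasi-equivalent to the product structure.
More generally, for any chain $v=u_0<u_1<\dots<u_l=w$, the product $\prod_{i=1}^lR_{u_{i-1},u_i}$ is quasi-equivalent to a reduction of $R_{v,w}$.
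\end{corollary}
\begin{proof}
Take $\beta=\underline{w}\,\underline{v^{-1}w_0}$ and $k=\ell(w)$, so that $U_{k,u}=R_{v,w}\cap O_u$, and
\[
\bL_{k,u}=\underline{w_0u^{-1}}\,\underline{w},\qquad \bR_{k,u}=\underline{v^{-1}w_0}\,\underline{u^*}.
\]
For $a,b\in W$, we have $\delta(\underline{a}\,\underline{b})=w_0$ if and only if $a^{-1}w_0\leq b$.
Thus $(k,u)$ is admissible precisely when $v\leq u\leq w$, and Theorem~\ref{t:splicing} applies.

Applying $\ell(w_0u^{-1})$ rotations turns $\bL_{k,u}$ into $\underline{w}\,\underline{u^{-1}w_0}$, and applying $\ell(u)$ rotations turns $\underline{u}\,\underline{v^{-1}w_0}$ into $\bR_{k,u}$.
By Theorem~\ref{t:input}\ref{t:input-rotate}, the two factors are therefore quasi-equivalent to $R_{u,w}$ and $R_{v,u}$ respectively.
The last statement follows by induction on $l$, since a reduction of a reduction is again a reduction.
\end{proof}

\end{document}
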